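\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e_3}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Helical vortices with swirl]{A short construction of concentrated helical vortices with swirl for 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Qin and Wan: in an infinite cylinder, a helix moving by the binormal curvature flow is a limit of traveling-rotating Euler vortex tubes with non-zero helical swirl. First, a few vector identities reduce the problem to a semilinear elliptic equation. Then we choose the Bernoulli function so that the swirl enters this equation as a small perturbation. Finally, we prescribe the value and the gradient of the relative stream function at one point and solve the equation by a single contraction. No variational argument or finite-dimensional reduction is needed. The solutions are $C^\infty$, and the cross-section of the tube is a smooth topological disk with diameter of order $\ep$.
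\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Incompressible Euler equations; Helical symmetry; Swirl; Vortex filaments; Contraction principle.}

\section{Introduction and main results}

This paper concerns ideal flows whose vorticity fills a helical tube of thickness $\ep\ll1$ and whose velocity has a large component along that tube. In a domain $\Omega\subseteq\R^3$ with outer unit normal $\mathbf n$, the velocity $\bv$ and the pressure $P$ obey
\begin{equation}\label{euler}
\begin{cases}
\partial_t\bv+(\bv\cdot\nabla)\bv=-\nabla P,\quad \nabla\cdot\bv=0&\text{in }\Omega,\\
\bv\cdot\mathbf n=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the vorticity $\bw=\nabla\times\bv$ obeys
\begin{equation}\label{vort}
\partial_t\bw+(\bv\cdot\nabla)\bw=(\bw\cdot\nabla)\bv .
\end{equation}

\subsection{Background}
A formal computation of Da Rios \cite{DR} predicts that a thin vortex tube of circulation $\kappa$ follows the binormal curvature flow $\partial_\tau\gamma=\frac{\kappa}{4\pi}\partial_s\gamma\times\partial_{ss}\gamma$ in the time $\tau=t|\ln\ep|$. Jerrard and Seis \cite{JS} justified this law for solutions assumed to stay suitably concentrated. Producing such solutions near a given curve is the content of the vortex filament conjecture. The curve studied here is the helix
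\begin{equation}\label{helix}
\gamma(s,\tau)=\Big(r_*\cos\frac{s+a_1\tau}{\ell},\ -r_*\sin\frac{s+a_1\tau}{\ell},\ \frac{hs-b_1\tau}{\ell}\Big),
\end{equation}
where $r_*>0$, $h\ne0$ and
\[
\ell=\sqrt{h^2+r_*^2},\qquad a_1=\frac{\kappa h}{4\pi\ell^2},\qquad b_1=\frac{\kappa r_*^2}{4\pi\ell^2}.
\]

Helical flows without swirl are governed by a scalar transport equation \cite{ET}. In this class, D\'avila, del Pino, Musso and Wei \cite{DDMW} found solutions concentrating on \eqref{helix} by gluing. Cao and Wan \cite{CW,CW2} treated infinite pipes. Vortices in $\R^3$ with compact cross-section were obtained by gluing in \cite{AM,AMY}.

With swirl, there are stationary flows supported near a helix \cite{Ga,PW}. These answer a different question, since a velocity field vanishing outside a tube has no circulation around it. Swirling vortices that converge to \eqref{helix} were constructed by Qin and Wan \cite{QW}, whose proof is the only one we know of. They maximize a penalized energy under an artificial upper bound on the vorticity. Using the Green's function expansion of \cite{CW2}, they estimate the energy and the Lagrange multiplier, locate the support, and bound its diameter in several stages. They also show that the artificial bound is inactive, and study the blow-up limit by rearrangement. Our aim is to prove their theorem without any of these steps.

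\subsection{2D vorticity-stream formulation}
Let $\be=(0,0,1)$ and
\[
Q_\theta x=(x_1\cos\theta+x_2\sin\theta,\,-x_1\sin\theta+x_2\cos\theta,\,x_3),\qquad H_\theta x=Q_\theta x+h\theta\be .
\]
A set or a function is \emph{helical} if it is invariant under every $H_\theta$. A vector field is helical if $\bv\circ H_\theta=Q_\theta\bv$ for every $\theta$. We identify a helical function on $\Omega$ with its restriction to the cross-section $D=\Omega\cap\{x_3=0\}$. Put
\[
r=\sqrt{x_1^2+x_2^2},\qquad \xi=(x_2,-x_1,h),\qquad m=|\xi|^2=h^2+r^2,\qquad \bb=\xi/m .
\]
The \emph{helical swirl} of $\bv$ is $\bv\cdot\xi$. On $D$ we use $\nabla^\perp=(\partial_2,-\partial_1)$ and the elliptic operator
\[
\mathcal L_K=-\operatorname{div}(K\nabla\,\cdot\,),\qquad K(x)=I-\frac{x\otimes x}{m}.
\]
The following reduction is \cite[Theorem 1.1]{QW}. Our construction does not use it, but it follows in a few lines from the identities that we do use.

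\begin{theorem}\label{thm1}
Let $\Omega$ be helical, with $D$ smooth, bounded and simply connected. If $(\bv,P)$ is a smooth helical solution of \eqref{euler}, then $v=\bv\cdot\xi$ and $w=\bw\cdot\be$ satisfy, for some $\varphi$,
\begin{equation}\label{2d}
\begin{cases}
\partial_tv+\nabla^\perp\varphi\cdot\nabla v=0,\\[1mm]
\partial_tw+\nabla^\perp\varphi\cdot\nabla w=\nabla^\perp v\cdot\nabla\dfrac{v-r\partial_r\varphi}{m},\\[2mm]
\mathcal L_K\varphi=w+\dfrac{2h^2v}{m^2}+\dfrac{r\partial_rv}{m},\qquad \varphi|_{\partial D}=0 .
\end{cases}
\end{equation}
Conversely, extend a smooth solution of \eqref{2d} helically. Then $\bv=h\nabla\varphi\times\bb+v\bb$ is helical, divergence-free and tangent to $\partial\Omega$, its curl is $\bw=h^{-1}\big(w\xi+(\partial_2v,-\partial_1v,0)\big)$, and \eqref{vort} holds.
\end{theorem}

\subsection{Traveling-rotating helical vortices with swirl}
On helical objects, a translation along the $x_3$-axis acts as a rotation about it. A traveling-rotating vortex is therefore the same thing as a helical traveling wave. For example, \eqref{helix} can be written as
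\begin{equation}\label{helix2}
\gamma(s,\tau)=H_{(s+a_1\tau)/\ell}(x_*,0)-c_*\tau\be,\qquad x_*=(r_*,0),\quad c_*=\frac{\kappa}{4\pi\ell}.
\end{equation}
We write $\gamma(\tau)$ for the curve at time $\tau$, $\delta_{\gamma(\tau)}$ for its arc length measure, and $\mathbf t_{\gamma(\tau)}=\xi/\ell$ for its unit tangent. The planar disk of radius $R$ about the origin is $B_R$. The main theorem is the following.

\begin{theorem}\label{thm2}
Let $h\neq0$, $\kappa>0$, $0<r_*<R$ and $\Omega=B_R\times\R$. There are $\ep_0\in(0,1)$ and $C>1$ such that, for every $\ep\in(0,\ep_0)$, \eqref{euler} has a helical solution $(\bv_\ep,P_\ep)\in C^\infty(\overline\Omega\times\R)$ with the following properties. The support of $\bw_\ep=\nabla\times\bv_\ep$ is a helical tube, homeomorphic to $\overline{B_1}\times\R$, which travels and rotates rigidly. For every $\tau$, in the Hausdorff distance,
\begin{equation}\label{dist}
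\operatorname{dist}\big(\partial\supp\bw_\ep(\cdot,|\ln\ep|^{-1}\tau),\ \gamma(\tau)\big)\to0\quad\text{as }\ep\to0 .
\end{equation}
Furthermore:
\begin{enumerate}
\item For every $\tau$, $\bw_\ep(\cdot,|\ln\ep|^{-1}\tau)\to\kappa\,\delta_{\gamma(\tau)}\mathbf t_{\gamma(\tau)}$ in distributions as $\ep\to0$.
\item The swirl vanishes outside the tube, and $C^{-1}\le\ep\max|\bv_\ep\cdot\xi|\le C$.
\item The cross-section $\bar A_\ep=\supp\bw_\ep\cap\{x_3=0\}$ has smooth boundary, and
\[
C^{-1}\ep\le\operatorname{diam}\bar A_\ep\le C\ep .
\]
\end{enumerate}
One can also arrange that the circulation of the tube is exactly $\kappa$ and that its translation velocity is exactly $-c_*|\ln\ep|\,\be$.
\end{theorem}

The proof runs as follows. We solve an elliptic equation for a relative stream function $\psi=\Psi-\frac c2r^2-\mu$, where $c$ is the speed. The equation contains two free functions. We use one of them to cancel the leading contribution of the swirl. The limit problem at scale $\ep$ is then $-\Delta U=f(U)$, whatever the swirl profile is.

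The main point is that $\mu$ and $c$ are defined by the conditions
\begin{equation}\label{pin}
\psi(x_*)=U(0),\qquad \nabla\psi(x_*)=0 .
\end{equation}
These conditions remove the Fourier modes $0$ and $1$ from the linearized problem, by uniqueness for ordinary differential equations. The linearization is therefore invertible, and no reduced equation is left to solve. The binormal speed $c_*|\ln\ep|$ is read off from $c=\partial_r\Psi(x_*)/r_*$.

\begin{remark}
Theorem \ref{thm2} contains \cite[Theorem 1.4]{QW}. It adds the smoothness of the solution and of the tube. By (2), the swirl is not constant, so no Galilean change of frame along the axis removes it. Our profile functions are smooth and differ from those of \cite{QW}, and we do not claim that our solutions maximize an energy.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Perturbing a straight vortex, with the speed among the unknowns, goes back to Fraenkel's work on rings \cite{Fr}; see also \cite{MS}. Equation \eqref{gs} is a form of \cite[(3.9)]{QW} and of the helical equilibrium equation of \cite{JOKF}; see also \cite{XDR}. A profile function depending on the speed already appears in \cite{QW}. The change of variables and the singular term in Section \ref{sec-lin} are those of Donati, Lacave and Miot \cite[Section 2]{DLM}. The comparison of Fourier modes with $U'$ in Lemma \ref{nondeg} is a standard device; see \cite{DY} for non-degeneracy when $f$ is a power. Everything we need from these sources is proved below.
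\end{remark}

Section 2 contains the vector identities and the proof of Theorem \ref{thm1}. In Section 3 we derive the elliptic equation and choose its profile functions. In Section 4 we solve it and prove Theorem \ref{thm2}.

\section{Vorticity-stream formulation for helical flows with swirl}

Helical functions satisfy $\xi\cdot\nabla\Psi=0$, and helical fields satisfy $(\xi\cdot\nabla)\mathbf u=(\mathbf u\cdot\nabla)\xi$. Since the matrix $\nabla\xi$ is antisymmetric, the latter identity gives
\begin{equation}\label{cartan}
\xi\times(\nabla\times\mathbf u)=\nabla(\xi\cdot\mathbf u)\qquad\text{for helical }\mathbf u .
\end{equation}
Direct computation, using $\nabla\times\xi=-2\be$, gives
\begin{equation}\label{b}
\nabla\cdot\bb=0,\qquad \nabla\Big(\frac{r^2}2\Big)\times\bb=h\bb-\be,\qquad \nabla\times\bb=-\frac{2h}{m}\bb .
\end{equation}
Let $\vartheta$ be the polar angle. On helical functions $\partial_3=h^{-1}\partial_\vartheta$, and so
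\begin{equation}\label{A}
\A\Psi:=-\nabla\cdot\frac{\nabla\Psi}{m}
=-\frac1r\partial_r\Big(\frac rm\partial_r\Psi\Big)-\frac{\partial_\vartheta^2\Psi}{h^2r^2}
=h^{-2}\mathcal L_K\Psi .
\end{equation}

\begin{lemma}\label{curl}
Let $\Psi,V$ be smooth helical functions with $\Psi=0$ on $\partial\Omega$. Then
\begin{equation}\label{v}
\bv=\nabla\Psi\times\bb+V\bb
\end{equation}
is helical, divergence-free and tangent to $\partial\Omega$. Its swirl is $V$, and its curl is
\begin{equation}\label{w}
\bw=(\A\Psi)\xi+\nabla\times(V\bb)=\Big(\A\Psi-\frac{2hV}{m^2}\Big)\xi+\nabla V\times\bb .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\bv$ is helical and $\bv\cdot\xi=V$. By \eqref{b}, $\nabla\cdot\bv=-\nabla\Psi\cdot(\nabla\times\bb)+\bb\cdot\nabla V=0$. On $\partial\Omega$, $\nabla\Psi$ is normal and $\bb$ is tangent, so $\bv$ is tangent.

The field $\mathbf u=\nabla\Psi\times\bb$ is orthogonal to $\xi$. By \eqref{cartan}, its curl is a multiple of $\xi$. The coefficient is
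\[
\bb\cdot(\nabla\times\mathbf u)=\nabla\cdot(\mathbf u\times\bb)+\mathbf u\cdot(\nabla\times\bb)=-\nabla\cdot(\nabla\Psi/m)=\A\Psi .
\]
Together with \eqref{b}, this proves \eqref{w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\bv$ be helical, divergence-free and tangent to $\partial\Omega$. Then $\nabla\times(\xi\times\bv)=(\bv\cdot\nabla)\xi-(\xi\cdot\nabla)\bv=0$, so $\xi\times\bv=h\nabla\varphi$ for some $\varphi$. This function is helical and constant on $\partial\Omega$, and we take the constant to be zero. Hence these fields are exactly the fields \eqref{v}, with $\Psi=h\varphi$ and $V=v$.

For helical functions $p_1,p_2$, the vector $\nabla p_1\times\nabla p_2$ is parallel to $\xi$, and we find
\[
(\nabla p_1\times\bb)\cdot\nabla p_2=h^{-1}\nabla^\perp p_1\cdot\nabla p_2,\qquad(\nabla p_1\times\bb)\cdot\be=-r\partial_rp_1/m .
\]
Thus $v_3=h(v-r\partial_r\varphi)/m$, and the third component of \eqref{w} is the last equation of \eqref{2d}. The stated formula for $\bw$ is \eqref{cartan} for $\mathbf u=\bv$, solved for $w_1$ and $w_2$. The helical field $\mathbf a=\partial_t\bv+(\bv\cdot\nabla)\bv$ satisfies
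\begin{align*}
\xi\cdot\mathbf a&=\partial_tv+\bv\cdot\nabla v=\partial_tv+\nabla^\perp\varphi\cdot\nabla v,\\
(\nabla\times\mathbf a)\cdot\be&=\partial_tw+\bv\cdot\nabla w-\bw\cdot\nabla v_3
=\partial_tw+\nabla^\perp\varphi\cdot\nabla w-h^{-1}\nabla^\perp v\cdot\nabla v_3 .
\end{align*}
The first two equations of \eqref{2d} say that these quantities vanish. They do vanish if $\mathbf a=-\nabla P$ with $P$ helical. Conversely, if they vanish, then $\nabla\times\mathbf a$ is parallel to $\xi$ by \eqref{cartan} and has zero third component. So $\nabla\times\mathbf a=0$, which is \eqref{vort}.
\end{proof}

\section{Elliptic equation for traveling-rotating vortices}

From now on $D=B_R$ and $\Omega=D\times\R$.

\begin{proposition}\label{prop-gs}
Let $F,G\in C^\infty(\R)$ and $c,\mu\in\R$. Suppose that $\Psi\in C^\infty(\overline D)$ vanishes on $\partial D$ and that
\begin{equation}\label{gs}
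\A\Psi=G(\psi)+\frac{(F(\psi)+ch)F'(\psi)}{m}+\frac{2hF(\psi)}{m^2},\qquad \psi=\Psi-\frac c2r^2-\mu .
\end{equation}
Define $\bv$ by \eqref{v} with $V=F(\psi)$. Then $\bv(x+ct\be)$ solves \eqref{euler} with a smooth helical pressure.
\end{proposition}

\begin{proof}
Put $\tilde\bv=\bv+c\be$. By \eqref{b}, \eqref{w} and \eqref{gs}, with $F,F',G$ evaluated at $\psi$,
\begin{equation}\label{vw}
\tilde\bv=\nabla\psi\times\bb+(F+ch)\bb,\qquad
\bw=\Big(G+\frac{(F+ch)F'}m\Big)\xi+F'\,\nabla\psi\times\bb .
\end{equation}
Since $(\nabla\psi\times\bb)\times\xi=-\nabla\psi$ and $\bb\times(\nabla\psi\times\bb)=\nabla\psi/m$, we get $\tilde\bv\times\bw=-G\nabla\psi$. Hence
\[
c\,\partial_3\bv+(\bv\cdot\nabla)\bv=(\tilde\bv\cdot\nabla)\tilde\bv=\tfrac12\nabla|\tilde\bv|^2-\tilde\bv\times\bw=-\nabla P,
\]
where $P=-\frac12|\tilde\bv|^2-\int_0^\psi G$. Now evaluate at $x+ct\be$.
\end{proof}

We next fix the core profile. Take $f_0\in C^\infty(\R)$, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Picard iteration for
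\[
U_0(s)=1-\int_0^st\ln(s/t)\,f_0(U_0(t))\,dt
\]
gives a smooth radial solution of $-\Delta U_0=f_0(U_0)$ in $\R^2$. The function $-sU_0'(s)=\int_0^stf_0(U_0)\,dt$ is positive and non-decreasing for $s>0$. So $U_0$ decreases to $-\infty$ and has exactly one zero $s_0$. Set $U(y)=aU_0(s_0|y|)$ and $f(p)=as_0^2f_0(p/a)$. For a suitable $a>0$,
\begin{equation}\label{U}
-\Delta U=f(U),\qquad U'(s)<0\ \ (s=|y|>0),\qquad \{U>0\}=B_1,\qquad \int_{\R^2}f(U)=\kappa\ell .
\end{equation}
As swirl profile take any $g\in C^\infty(\R)$ with $g=0$ on $(-\infty,0]$ and $g(U(0))\ne0$, for instance $g=f$.

In Proposition \ref{prop-gs} the function $G$ may depend on $c$. We choose
\begin{equation}\label{FG}
F=\ep^{-1}g,\qquad G=\ep^{-2}f-\ell^{-2}(F+ch)F' .
\end{equation}
The problem becomes
\begin{equation}\label{main}
\ep^2\A\Psi=f_\ep(x,\psi,\ep c)\ \text{ in }D,\qquad \Psi=0\ \text{ on }\partial D,\qquad\psi=\Psi-\frac c2r^2-\mu,
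\end{equation}
where
\begin{equation}\label{feps}
f_\ep(x,p,\beta)=f(p)+\big(g(p)+h\beta\big)g'(p)\Big(\frac1m-\frac1{\ell^2}\Big)+\frac{2\ep h\,g(p)}{m^2}.
\end{equation}
Note that $f_\ep=0$ for $p\le0$. Since $m(x_*)=\ell^2$, both terms containing $g$ carry a factor $O(\ep)$ when $|x-x_*|=O(\ep)$.

\section{Construction of the vortices in an infinite pipe}

Throughout this section $\ep$ is small, and constants do not depend on it. We use the following standard facts about the uniformly elliptic operator $\A$; see \cite[Theorems 9.15 and 9.19, Lemma 9.17]{GT}. For $j\in L^4(D)$ and $u_0\in W^{2,4}(D)$, the problem $\A u=j$ in $D$, $u=u_0$ on $\partial D$, has a unique solution in $W^{2,4}(D)\subset C^{1,1/2}(\overline D)$, and
\begin{equation}\label{Lp}
\|u\|_{C^1(\overline D)}\le C\big(\|j\|_{L^4(D)}+\|u_0\|_{W^{2,4}(D)}\big).
\end{equation}
If $u_0=0$ and $j\in C^{k,1/2}(\overline D)$, then $u\in C^{k+2,1/2}(\overline D)$.

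\subsection{The linear problem with a concentrated source}\label{sec-lin}
Define
\[
z=T(x)=\rho(r)\frac xr,\qquad \rho(r)=|h|\,r\exp\int_{r_*}^r\frac{\sqrt{h^2+s^2}-|h|}{|h|\,s}\,ds .
\]
Then $\rho/r$ is a smooth positive function of $r^2$, and $\rho'/\rho=\sqrt m/(|h|r)$. So $T$ is a diffeomorphism of $\overline D$ onto a closed disk, with
\begin{equation}\label{DT}
\nabla T(x_*)=\operatorname{diag}(\ell,|h|).
\end{equation}
The functions
\[
\sigma=(m/\ell^2)^{1/4},\qquad \lambda=\frac{h^2r^2}{\sigma\rho^2}
\]
are smooth and positive on $\overline D$, and both equal $1$ at $x_*$. Substituting $\partial_r=\frac{\sqrt m}{|h|r}\rho\partial_\rho$ in \eqref{A} gives
\begin{equation}\label{conj}
\lambda\A\Psi=-\sigma\operatorname{div}_z(\sigma^{-2}\nabla_z\Psi)=(-\Delta_z+q)(\Psi/\sigma),\qquad q=\sigma\Delta_z(1/\sigma)\in C^\infty(\overline D).
\end{equation}

We regard functions of $x$ also as functions of the stretched variable
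\[
y=\big(T(x)-T(x_*)\big)/\ep .
\]
Norms on $D$ refer to the variable $x$, and norms on the disks $B_2$, $B_L$ refer to $y$. Let $X$ be the space of continuous functions on $\overline{B_2}$ that are even in $y_2$, with the supremum norm $\|\cdot\|$. Its elements are extended by zero. For $\zeta\in X$ put
\[
M=\int\zeta\,dy,\qquad N\zeta(y)=-\frac1{2\pi}\int\ln|y-y'|\,\zeta(y')\,dy' .
\]
Then $\|N\zeta\|_{C^1(\overline{B_L})}\le C_L\|\zeta\|$ for every $L$, and
\begin{equation}\label{far}
\Big|N\zeta(y)+\frac M{2\pi}\ln|y|\Big|\le C\|\zeta\|\qquad\text{for }|y|\ge4 .
\end{equation}

Let $\Psi$ be the solution of
\begin{equation}\label{lin}
\ep^2\lambda\A\Psi=\zeta(y)\ \text{ in }D,\qquad\Psi=0\ \text{ on }\partial D .
\end{equation}
By uniqueness, $\Psi$ is even in $x_2$. With \eqref{pin} in mind, we define three linear maps of $\zeta$:
\begin{gather*}
c_\ep[\zeta]=\frac{\partial_r\Psi(x_*)}{r_*},\qquad
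\cS_\ep\zeta=\Psi-\Psi(x_*)-\frac{c_\ep[\zeta]}2(r^2-r_*^2),\\
\cS_0\zeta=N\zeta-N\zeta(0)-y_1\,\partial_1N\zeta(0).
\end{gather*}

\begin{lemma}\label{linear}
For $\zeta\in X$ we have
\begin{equation}\label{c}
c_\ep[\zeta]=\frac{M}{4\pi\ell^2}|\ln\ep|+\frac{\ell}{r_*\ep}\,\partial_1N\zeta(0)+O(\|\zeta\|).
\end{equation}
For each fixed $L\geq2$ and all small $\ep$,
\begin{equation}\label{near}
\|\cS_\ep\zeta-\cS_0\zeta\|_{C^1(\overline{B_L})}\le C_L\,\ep\|\zeta\| .
\end{equation}
If $M\ge0$, then in the whole of $\overline D$,
\begin{equation}\label{upper}
\cS_\ep\zeta\le\sigma N\zeta(y)+C\big(\|\zeta\|+\ep^{-1}|\partial_1N\zeta(0)|\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $u=\frac M{2\pi}|\ln\ep|+N\zeta(y)$ is the Newtonian potential, in the variable $z$, of $\ep^{-2}\zeta(y)$. This source has $L^1$ norm at most $C\|\zeta\|$ and is supported within $2\ep$ of $T(x_*)$. Hence $u$ is $O(\|\zeta\|)$ in $L^4(D)$, and also in $C^2$ on a fixed neighborhood of $\partial D$. By \eqref{conj}, $E=\Psi-\sigma u$ solves $\lambda\A E=-qu$ in $D$, with $E=-\sigma u$ on $\partial D$. So \eqref{Lp} gives
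\[
\Psi=\sigma\Big(\frac M{2\pi}|\ln\ep|+N\zeta(y)\Big)+E,\qquad\|E\|_{C^1(\overline D)}\le C\|\zeta\| .
\]
At $x_*$ we have $\partial_r\sigma=r_*/(2\ell^2)$ and $\partial_ry=(\ell/\ep,0)$. Differentiation therefore gives \eqref{c}. Inserting both formulas in the definition of $\cS_\ep$, we obtain
\[
\cS_\ep\zeta=\frac M{2\pi}|\ln\ep|\Big[\sigma-1-\frac{r^2-r_*^2}{4\ell^2}\Big]+\sigma N\zeta(y)-N\zeta(0)-\frac{\ell(r^2-r_*^2)}{2r_*\ep}\,\partial_1N\zeta(0)+\tilde E,
\]
where $\tilde E(x_*)=0$ and $\|\tilde E\|_{C^1(\overline D)}\le C\|\zeta\|$.

The bracket equals $(1+t)^{1/4}-1-t/4$ with $t=(r^2-r_*^2)/\ell^2$. It is non-positive by concavity, which proves \eqref{upper}. It vanishes to second order at $x_*$, so it is $O(\ep^2)$ in $C^1(\overline{B_L})$. In the same norm,
\[
\sigma=1+O(\ep),\qquad\frac{\ell(r^2-r_*^2)}{2r_*\ep}=y_1+O(\ep),\qquad\tilde E=O(\ep\|\zeta\|),
\]
where the second relation uses \eqref{DT}. This proves \eqref{near}.
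\end{proof}

\subsection{Invertibility of the limiting operator}

\begin{lemma}\label{nondeg}
The operator $\mathcal J\zeta=\zeta-f'(U)\cS_0\zeta$ is an isomorphism of $X$.
\end{lemma}

\begin{proof}
The operator $\cS_0$ is bounded from $X$ to $C^1(\overline{B_2})$, hence compact on $X$. By the Fredholm alternative it suffices to prove injectivity.

Let $\mathcal J\zeta=0$ and $\phi=\cS_0\zeta$. Since $f'(U)=0$ outside $B_1$, we have $-\Delta\phi=\zeta=f'(U)\phi$ in all of $\R^2$. Thus $\phi$ is smooth. It is even in $y_2$, and $\phi(0)=0$, $\nabla\phi(0)=0$. Its cosine coefficients $\phi_k(s)$ on the circles $|y|=s$ satisfy
\begin{equation}\label{ode}
(s\phi_k')'=\Big(\frac{k^2}{s}-sf'(U)\Big)\phi_k,\qquad \phi_k=O(s^2),\quad\phi_k'=O(s)\quad\text{as }s\to0 .
\end{equation}
For $k=0$ this gives $\phi_0(s)=-\int_0^st\ln(s/t)f'(U)\phi_0\,dt$. Hence $\phi_0=0$ by Gronwall's inequality.

Let $k\ge1$. The function $Z=-U'>0$ solves the differential equation in \eqref{ode} with $k=1$. Moreover, $Z\sim\frac12f(U(0))s$ as $s\to0$, and $Z=\kappa\ell/(2\pi s)$ for $s\ge1$. The quotient $\chi=\phi_k/Z$ therefore satisfies
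\[
(sZ^2\chi')'=\frac{k^2-1}{s}Z^2\chi ,
\]
and both $\chi$ and $sZ^2\chi'=s(Z\phi_k'-Z'\phi_k)$ tend to $0$ as $s\to0$. For $k=1$ this forces $\chi=0$.

For $k\ge2$, $\phi_k$ is also the $k$th coefficient of $N\zeta$, so it is bounded by \eqref{far}. By \eqref{ode} it is a multiple of $s^{-k}$ for $s\ge1$. Hence $\chi\to0$ at infinity as well. The equation for $\chi$ excludes a positive maximum and a negative minimum, so $\chi=0$. We conclude that $\phi=0$ and $\zeta=0$.
\end{proof}

\subsection{Existence and shape of the vortex core}
Put $\zeta_0=f(U)\in X$. The function $N\zeta_0$ is radial, and $U-N\zeta_0$ is radial and harmonic, hence constant. Therefore
\begin{equation}\label{base}
\partial_1N\zeta_0(0)=0,\qquad U=U(0)+\cS_0\zeta_0 .
\end{equation}

\begin{proposition}\label{exist}
For all small $\ep$, problem \eqref{main} has a solution $(\Psi_\ep,c_\ep,\mu_\ep)$ with $\Psi_\ep\in C^\infty(\overline D)$. The corresponding $\psi_\ep$ satisfies \eqref{pin}, the function $\zeta_\ep=\ep^2\lambda\A\Psi_\ep$ belongs to $X$, and
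\begin{equation}\label{est}
\|\zeta_\ep-\zeta_0\|+\|\psi_\ep-U\|_{C^1(\overline{B_2})}\le C\ep,\qquad c_\ep=c_*|\ln\ep|+O(1).
\end{equation}
In the variable $y$, the set $A_\ep=\{x\in\overline D:\psi_\ep>0\}$ is the region enclosed by a smooth polar graph $|y|=1+O(\ep)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The contraction.} Define $C^1$ maps from $X$ to $X$ by
\[
\cF_\ep(\zeta)=\zeta-\lambda f_\ep\big(x,\,U(0)+\cS_\ep\zeta,\,\ep c_\ep[\zeta]\big),\qquad
\cF_0(\zeta)=\zeta-f\big(U(0)+\cS_0\zeta\big),
\]
where the right-hand sides are restricted to $|y|\le2$. On this disk, \eqref{feps} shows that $\lambda f_\ep(x,p,\beta)-f(p)$ and its first derivatives in $(p,\beta)$ are $O(\ep)$ for bounded $(p,\beta)$. The functionals $\ep c_\ep[\cdot]$ are uniformly bounded by \eqref{c}. Together with \eqref{near}, this gives
\[
\|\cF_\ep(\zeta)-\cF_0(\zeta)\|+\|\cF_\ep'(\zeta)-\cF_0'(\zeta)\|_{X\to X}\le C\ep\qquad\text{for }\|\zeta-\zeta_0\|\le1 .
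\]
By \eqref{base}, $\cF_0(\zeta_0)=0$ and $\cF_0'(\zeta_0)=\mathcal J$. So the map $\zeta\mapsto\zeta-\mathcal J^{-1}\cF_\ep(\zeta)$ moves $\zeta_0$ by $O(\ep)$, and its derivative has norm at most $C(\|\zeta-\zeta_0\|+\ep)$. For small $\ep$ it is a $\frac12$-contraction of a fixed small closed ball about $\zeta_0$ into itself. Its fixed point satisfies
\[
\cF_\ep(\zeta_\ep)=0,\qquad\|\zeta_\ep-\zeta_0\|\le C\ep .
\]

Let $\Psi_\ep$ solve \eqref{lin} with $\zeta=\zeta_\ep$. Put $c_\ep=c_\ep[\zeta_\ep]$ and $\psi_\ep=U(0)+\cS_\ep\zeta_\ep$. Then $\psi_\ep=\Psi_\ep-\frac12c_\ep r^2-\mu_\ep$ for a constant $\mu_\ep$, and \eqref{pin} holds. The differential equation in \eqref{main} holds where $|y|\le2$. By \eqref{U} and \eqref{base},
\begin{equation}\label{mom}
M=\kappa\ell+O(\ep),\qquad\partial_1N\zeta_\ep(0)=O(\ep).
\end{equation}
So \eqref{c} gives $c_\ep=c_*|\ln\ep|+O(1)$. From \eqref{near} and \eqref{base} we also get, for each fixed $L\geq2$,
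\begin{equation}\label{close}
\|\psi_\ep-U\|_{C^1(\overline{B_L})}\le C_L\ep .
\end{equation}

\textbf{Step 2. The equation outside the core.} By \eqref{upper} and \eqref{mom}, $\psi_\ep\le\sigma N\zeta_\ep(y)+C$ in $\overline D$. Since $\min\sigma>0$ and $M\ge\kappa\ell/2$, \eqref{far} provides an $L\ge4$, independent of $\ep$, such that $\psi_\ep<0$ wherever $|y|\ge L$.

Apply \eqref{close} with this $L$. By \eqref{U}, for small $\ep$ the function $\psi_\ep$ is positive for $|y|\le\frac12$ and has negative radial derivative for $\frac12\le|y|\le L$. It vanishes exactly once on each ray, at $|y|=1+O(\ep)$. In particular $\psi_\ep<0$ for $|y|\ge2$. Both sides of the differential equation in \eqref{main} vanish there, so it holds in all of $D$.

Its right-hand side is a smooth function of $(x,\Psi_\ep)$. Iterating the regularity statement after \eqref{Lp} gives $\Psi_\ep\in C^\infty(\overline D)$. The polar graph is then smooth by the implicit function theorem.
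\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Propositions \ref{prop-gs} and \ref{exist} give a smooth helical solution of \eqref{euler} with
\[
\bv_\ep(x,t)=\bv_\ep(x+c_\ep t\be,0),\qquad\bv_\ep(\cdot,0)=\nabla\Psi_\ep\times\bb+V_\ep\bb,\qquad V_\ep=\ep^{-1}g(\psi_\ep).
\]

\textbf{Step 1. The tube and the swirl.} By \eqref{vw} and \eqref{FG}, at $t=0$,
\[
\ep^2\bw_\ep=\Big[f(\psi_\ep)+\big(g(\psi_\ep)+\ep c_\ep h\big)g'(\psi_\ep)\Big(\frac1m-\frac1{\ell^2}\Big)\Big]\xi+\ep g'(\psi_\ep)\nabla\psi_\ep\times\bb .
\]
This vanishes where $\psi_\ep\le0$. We claim that it vanishes nowhere on $A_\ep$. The two terms are orthogonal. For $|y|\le\frac12$, the bracket is $f(U)+O(\ep)>0$. On the rest of $A_\ep$ we have $\nabla\psi_\ep\ne0$ by \eqref{est}. There $\bw_\ep=0$ would force first $g'(\psi_\ep)=0$ and then $f(\psi_\ep)=0$, which is impossible.

The map $(x',\theta)\mapsto H_\theta(x',0)$ is a diffeomorphism of $D\times\R$ onto $\Omega$ with Jacobian $h$. By the claim, $\supp\bw_\ep(\cdot,0)$ is the image of $\bar A_\ep\times\R$ under this map. By Proposition \ref{exist}, $\bar A_\ep$ is a closed topological disk with smooth boundary, it contains $x_*$, and its diameter is comparable to $\ep$. At other times the tube is translated, so its cross-section is rotated. This proves the assertion on the form of the support, and (3).

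The $H_\theta$ are isometries. So at $t=0$ the boundary of the tube is within Hausdorff distance $C\ep$ of $\gamma(0)$. At $t=\tau/|\ln\ep|$ the tube has moved by $-c_\ep|\ln\ep|^{-1}\tau\be$, while $\gamma(\tau)=\gamma(0)-c_*\tau\be$ by \eqref{helix2}. Since $c_\ep/|\ln\ep|\to c_*$, we obtain \eqref{dist}.

The swirl $V_\ep$ is $O(1/\ep)$, vanishes off $A_\ep$, and equals $g(U(0))/\ep\neq0$ at $x_*$. This proves (2).

\textbf{Step 2. Convergence of the vorticity.} By \eqref{w},
\[
\bw_\ep(\cdot,0)=(\A\Psi_\ep)\xi+\nabla\times(V_\ep\bb).
\]
Since $\|V_\ep\|_{L^1(D)}=O(\ep)$, the last term tends to zero in distributions. For $\Theta\in C_c^\infty(\Omega;\R^3)$, put $\eta(x')=\int_\R(\xi\cdot\Theta)(H_\theta(x',0))\,d\theta$. By \eqref{DT}, \eqref{est} and \eqref{U},
\[
\int_\Omega(\A\Psi_\ep)\,\xi\cdot\Theta\,dx=|h|\int_D(\A\Psi_\ep)\,\eta\,dx'=|h|\int_{B_2}\frac{\zeta_\ep\,\eta}{\lambda\det\nabla T}\,dy\ \longrightarrow\ \kappa\,\eta(x_*).
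\]
The substitution $\theta=s/\ell$ shows that $\eta(x_*)=\int_{\gamma(0)}\Theta\cdot\mathbf t_{\gamma(0)}\,ds$. This is (1) for $\tau=0$. For general $\tau$ it follows because the translation vectors in Step 1 converge to $-c_*\tau\be$.

\textbf{Step 3. Exact circulation and speed.} Only the last sentence of the theorem remains. The circulation is the flux of $\bw_\ep$ through $D\times\{0\}$, oriented by $\xi$. By Stokes' theorem $\nabla\times(V_\ep\bb)$ contributes nothing, so the flux is
\[
\kappa_\ep=|h|\int_D\A\Psi_\ep\,dx'=\kappa+O(\ep).
\]
For fixed $\zeta$, the source in \eqref{lin} depends continuously on $\ep>0$ in $L^4(D)$. By \eqref{Lp}, $\cF_\ep(\zeta)$ is continuous in $\ep$. Since the contraction is uniform, $\zeta_\ep$ is continuous in $\ep$, and hence so are $c_\ep$ and $\kappa_\ep$.

With $\Lambda=\kappa/\kappa_\ep$, the pair $(\Lambda\bv_\ep(x,\Lambda t),\Lambda^2P_\ep(x,\Lambda t))$ solves \eqref{euler} and has circulation $\kappa$. Its speed $\hat c_\ep=\Lambda c_\ep=c_*|\ln\ep|+O(1)$ is continuous in $\ep$. For a large fixed $C$, the intermediate value theorem gives $\ep'\in[\ep/C,C\ep]$ with $\hat c_{\ep'}=c_*|\ln\ep|$. We assign to $\ep$ the rescaled solution with parameter $\ep'$. The conclusions of Steps 1 and 2 persist, because $\ep'$ is comparable to $\ep$ and $\Lambda\to1$. \qed

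\end{document}
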